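# A Zero Knowledge Sumcheck with an Optimal Oracle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiesa, Forbes, and Spooner (2017) constructed a perfect zero knowledge sumcheck protocol, in the Interactive PCP model, whose simulator evaluates the summand only once. Their oracle has length exponential in the number of variables, and their simulator takes time cubic in the number of queries it answers.

We determine the optimal tradeoff between length, queries, and soundness for this task. Suppose that the oracle has $N$ symbols, that the honest verifier reads $q$ of them, and that zero knowledge must hold against $b$ queries. For every $\gamma>0$ we give a protocol whose soundness error exceeds that of the classical sumcheck protocol by at most $(b/N+\gamma)^q$. Its alphabet depends only on $\gamma$, and its communication is polylogarithmic in $N$. We also prove that every protocol, over any alphabet, has soundness error at least $((b-q+1)/N)^q$. In particular, length $1.01b$ and a constant number of queries suffice. The shortest comparable zero knowledge proofs known before had length $b\cdot\mathrm{polylog}(b)$.

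Our simulator runs in time quasilinear in the number of queries. As a consequence, log-space uniform $\mathbf{NC}$ has doubly-efficient perfect zero knowledge Interactive PCPs in which a verifier running in time $T\ge n$ is simulated in time $T\cdot\mathrm{polylog}(n)$. This answers a question of Chiesa, Forbes, and Spooner.

**Keywords:** zero knowledge; sumcheck; interactive PCPs; secret sharing; expander graphs; list decoding

## 1 Introduction

The sumcheck protocol [LFKN92] reduces a claim "$\sum_{\vec h\in H^m}F(\vec h)=a$", about a polynomial $F$ of individual degree $d$ over a finite field $\mathbb F$, to a claim about one value of $F$. It drives the interactive proofs for polynomial space [Sha92] and for low-depth circuits [GKR15]. Its messages are partial sums of $F$, which the verifier could not have computed alone.

Chiesa, Forbes, and Spooner [CFS17] removed this leakage in the *Interactive PCP* (IPCP) model [KR08], where the prover writes down an oracle before the interaction starts. In their protocol, a verifier with a bounded number of oracle queries learns one value of $F$ and nothing else. They call this *strong* zero knowledge. This paper asks what that guarantee has to cost.

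### 1.1 Prior techniques for achieving zero knowledge

**Algebraic masks.** The protocol of [BCFGRS17] masks $F$ with a random polynomial, and may leak one value of $F$ per query. The protocol of [CFS17] (see also [CFGS22]) hides this mask as a partial sum of a random polynomial in $m+k$ variables of degree about $\lambda$, and tolerates fewer than $\lambda^k$ queries. Its oracle has more than $|\mathbb F|^{m+k}$ entries. Its simulator solves linear systems, and answers $Q$ queries in time cubic in $Q$.

Later work shrank the mask to $O(md)$ field elements in the cryptographic setting [XZZPS19], and made it nearly free against honest verifiers [CFW26]. The sumcheck PCP of [GOS24] needs no interaction, but its simulator evaluates $F$ many times.

**Short zero knowledge proofs.** Another line of work studies the length of a proof for $\mathbf{NTIME}(T)$ that is zero knowledge against $b$ queries.

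- Two-round interactive oracle proofs achieve length $\tilde O(T+b)$ [BCGV16, BCFGRS17].
- Constant-query PCPs achieved polynomial length in [GOS25], then $\tilde O(T+b^2)$ in [GSZ26], and most recently $\tilde O(T+b)$, for polynomial $b$, in the work of Park and Fan [PF26].
- The interactive oracle proofs of [RW24] approach the witness length, for a sublinear query bound.

In each of these, the fraction of the proof that may safely be read tends to zero.

**Locks.** Commitments built from an oracle appear in [KPT97], and in interactive form in [GIMS10]. Those schemes hide only statistically.

### 1.2 Our goal: paying only for the queries

An oracle that withstands $b$ queries should not need many more than $b$ symbols, and simulating a query should not cost much more than writing it down. We aim to achieve both, with perfect zero knowledge and with communication polylogarithmic in $b$, so that $b$ may be exponentially large.

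### 1.3 Main result: an optimal zero knowledge sumcheck

Below, $I\subseteq\mathbb F$ is the set from which challenges are drawn, so that the classical protocol has soundness error $md/|I|$.

**Theorem 1.1** (Informal version of Theorem 6.1). *Fix $\gamma>0$ and $q\ge1$. For every large enough $N$ and every $b\le(1-\gamma)N$, sumcheck has an IPCP with an oracle of at most $N$ constant-size symbols, $q$ queries, and soundness error*
$$\frac{md}{|I|}+\Big(\frac bN+\gamma\Big)^q .$$
*A verifier that makes $Q\le b$ queries can be simulated perfectly, using one query to $F$, in time $Q\cdot\mathrm{polylog}(N)$ plus a polynomial independent of $Q$.*

The second term is optimal up to the choice of $\gamma$.

**Theorem 1.2** (Informal version of Theorem 7.1). *Every strong zero knowledge IPCP for sumcheck with oracle length $N$, $q$ honest queries, and query bound $b$ has soundness error at least $((b-q+1)/N)^q$.*

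For example, let a malicious verifier read 99% of the oracle, and let the honest verifier read 100 symbols. Our soundness error is below $0.41+md/|I|$, and no protocol achieves $0.36$ for large $N$. The table compares the two protocols for constant $\gamma$ and $q$.

| | [CFS17], for $b<\lambda^k$ | This paper |
|---|---|---|
| Oracle length | over $\lvert\mathbb F\rvert^{m+k}$ field elements | any large $N\ge b/(1-\gamma)$, constant-size symbols |
| Honest queries | polynomially many | $q$, which may be 1 |
| Prover time | $\lvert\mathbb F\rvert^{O(m+k)}$ | classical prover $+\ \tilde O(N)+\mathrm{poly}$ |
| Simulator time | $Q^3\cdot\mathrm{poly}$ | $Q\cdot\mathrm{polylog}(N)+\mathrm{poly}$ |

As in [CFS17], our oracle depends only on size parameters, and not on $F$ or $a$. Unlike theirs, it is not the table of a low-degree polynomial. Our prover's messages are $O(q)$ times longer than the classical ones, plus a polylogarithmic term. The exponents hidden in our bounds are large, and we have not optimized them.

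### 1.4 Applications: delegating computation with tight simulation

**Low-depth circuits.** The zero knowledge version of [GKR15] given in [CFS17] simulates a time-$T$ verifier in time $T^3\cdot\mathrm{polylog}(n)$. The authors ask whether $T\cdot\mathrm{polylog}(n)$ is possible [CFS17, Section 1.4.3]. We show that it is.

**Theorem 1.3** (Informal version of Corollary 8.2). *Log-space uniform $\mathbf{NC}$ has perfect zero knowledge IPCPs with a quasilinear-time verifier and $O(1)$ queries, in which a verifier running in time $T$ is simulated in time $(n+T)\cdot\mathrm{polylog}(n)$.*

Our honest verifier uses polylogarithmic space, whereas theirs uses logarithmic space.

**Non-deterministic time.** We also remove the polylogarithmic factor on $b$ from the length $\tilde O(T+b)$, and allow superpolynomial $b$.

**Theorem 1.4** (Informal version of Theorem 9.1). *For every $\eta>0$, $\mathbf{NTIME}(T)$ has IPCPs with oracle length $(1+\eta)b+T\cdot\mathrm{polylog}(T+b)$, $O(1)$ queries, and polylogarithmic communication that are perfect zero knowledge against $b$ queries.*

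This last theorem uses [PF26] as a black box. It relies on interaction, so it does not shorten their PCPs.

## 2 Techniques

Our main tool is a perfectly hiding lock that is opened with a single query and needs no low-degree test.

### 2.1 A lock from iterated secret sharing

Share a secret among $n$ parties with a random polynomial of degree $t$ [Sha79]. Share each share again, continue for $k$ levels, and put the leaves in the oracle. To open, the prover sends the polynomial at the root. The verifier picks a random child, and the parties recurse until the verifier can read a leaf.

Two provers who claim different secrets must send different polynomials. These disagree at a random child with probability at least $1-t/n$. If the disagreement survives to a leaf, at most one of the two provers is accepted, whatever the oracle contains.

Simulation is also simple. The children of a node look uniformly random until more than $t$ of them have been touched, and only then does the simulator need the value of the node.

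### 2.2 Keeping the length linear

The tree has $n^k$ leaves and withstands about $t^k$ queries, while binding requires $t/n$ to be small. To stop this loss from accumulating, after each level we group shares of different secrets into bundles along the edges of an expander. Each bundle is then shared as a single secret.

A verifier who learns some fraction of the bundles learns about the same fraction of the shares of almost every secret. So the fraction of the oracle that may safely be read is set by the last level alone. The parameters shrink from level to level, which makes the final alphabet constant.

### 2.3 Reaching the optimal error

The last level has threshold about $b/N$, so two different openings can coincide there with that probability. A pairwise argument would lose a square root. We instead follow many openings at once, and use folded Reed–Solomon codes at the last level. These are list-decodable up to capacity [CZ25], so only a short list of values can be opened with probability noticeably above $b/N$.

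### 2.4 From locks to sumcheck

We lock the shares of a random pad. A random linear hash selects one pad from the short lists before the sumcheck begins. The prover then adds the pad to the classical messages, and finally reveals only the outcome of the classical verifier's checks.

**Origins of the ideas.** Most of the ingredients are known.

- Iterated secret sharing is used in distributed computing, for example in [KS10], and packed sharing is due to [FY92].
- Bundling along an expander is from [AEL95], and was applied to locally testable codes in [KMRS17]. Privacy thresholds are amplified by combinatorial means in [CIL17].
- Simulation that charges heavily read blocks to the level above also appears in [PF26].
- Running a proof under commitments goes back to [BGGHKMR88, CD98], and short sumcheck masks to [XZZPS19].
- Our tests on shared values follow [IKOS07, AHIV17], and selecting from a list by a random challenge follows [BGKS20].
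- The lower bound refines the standard use of a simulator as a cheating prover [GO94]. The bound $N>b$ for PCPs appears in [PF26].

To our knowledge, the lock, its analysis, and the resulting tight tradeoff are new.

## 3 Roadmap

Section 4 collects definitions and cited results. Section 5 constructs the lock, and Section 6 derives the sumcheck protocol from it. Section 7 proves the lower bound, independently of the other sections. Section 8 builds on Section 6, and Section 9 builds on Section 5.

## 4 Preliminaries

### 4.1 Basic notations

Logarithms are in base 2, and $[n]:=\{1,\dots,n\}$. The letter $C$ denotes a sufficiently large absolute constant, which may differ between statements. A *curve* is a vector of univariate polynomials, and its degree is the largest of their degrees. Algorithms may sample uniform elements of finite sets such as $\mathbb F$ or $[n]$.

### 4.2 Interactive PCPs and zero knowledge

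In an IPCP the prover sends an oracle $\pi$ and then interacts with the verifier, who reads the messages in full and may query $\pi$. We count queries and communication separately. The honest prover aborts on a malformed message, and so do our simulators.

A *$b$-query* verifier makes at most $b$ queries, adaptively and at any time. (In [CFS17] the term means fewer than $b$.) A *straightline simulator* plays the prover and answers the queries, without rewinding the verifier or seeing its coins. We write $Q$ for the number of queries it answers. Its running time excludes that of the verifier.

**Fact 4.1.** *Fix an oracle, and run several public-coin protocols in parallel with independent coins. The largest probability with which a prover can make all of them accept is the product of the individual largest probabilities.*

This follows by backward induction on the rounds. Both the maximum over the prover's messages and the expectation over the coins factor across the protocols.

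### 4.3 The sumcheck protocol and strong zero knowledge

An instance is a tuple $(\mathbb F,m,d,H,a)$ with $H\subseteq\mathbb F$ and $a\in\mathbb F$. The summand $F$ is promised to be an $m$-variate polynomial of individual degree at most $d$. The verifier has no access to $F$, and either rejects or outputs a claim "$F(\vec c)=v$".

**Definition 4.2** ([CFS17]). An IPCP for sumcheck is *$b$-strong perfect zero knowledge* with soundness error $\varepsilon$ if the following hold.

- **Completeness.** If $F$ sums to $a$ on $H^m$, the verifier always outputs a true claim when interacting with the honest prover.
- **Soundness.** Otherwise, for every prover, the verifier outputs a true claim with probability at most $\varepsilon$.
- **Zero knowledge.** There is a straightline simulator, making at most one query to $F$, that exactly reproduces the view of every $b$-query verifier whenever $F$ sums to $a$.

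In round $i$ of the classical protocol, the prover sends $g_i(X):=\sum_{\vec h\in H^{m-i}}F(c_1,\dots,c_{i-1},X,\vec h)$ and receives a uniform $c_i\in I$. For any $g_1,\dots,g_m$ of degree at most $d$ over an extension field of $\mathbb F$, define
$$\mathrm{chk}_{\vec c}(g_1,\dots,g_m):=\Big(\sum_{h\in H}g_1(h)-a,\ \ \Big(\sum_{h\in H}g_i(h)-g_{i-1}(c_{i-1})\Big)_{i=2}^{m},\ \ g_m(c_m)\Big).$$

**Fact 4.3** ([LFKN92]). *If $F$ sums to $a$, the honest messages satisfy $\mathrm{chk}_{\vec c}=(0,\dots,0,F(\vec c))$ for every $\vec c$. If it does not, and each $g_i$ is chosen before $c_i$, this equality holds with probability at most $md/|I|$.*

### 4.4 Expanders and folded Reed–Solomon codes

**Fact 4.4.** *Let $B$ and $z\ge4$ be powers of 4, and let $s:=z^{36}$. There are permutations $\Gamma_1,\dots,\Gamma_s$ of $[B]$, computable in both directions in time $\mathrm{poly}(\log B,\log z)$, such that for every $\chi:[B]\to\mathbb R$ the function $u\mapsto\mathbb E_{j\in[s]}\,\chi(\Gamma_j(u))$ has variance at most $z^{-4}\,\mathrm{Var}(\chi)$.*

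Indeed, the Margulis–Gabber–Galil graph on $\mathbb Z_{\sqrt B}^2$ is a union of 8 affine permutations. Its nontrivial normalized eigenvalues have square at most $25/32$ ([GG81]; see [HLW06, Theorem 8.2]). Take its $(12\log z)$-th power, and use $(25/32)^3<1/2$.

The next fact is the average-radius form of the main theorem of Chen and Zhang.

**Fact 4.5** ([CZ25]). *Let $\omega$ generate the multiplicative group of a finite field $\mathbb L$ with $|\mathbb L|>fn$. For $j\in[n]$ write $P[j]:=(P(\omega^{(j-1)f}),\dots,P(\omega^{jf-1}))$. Let $2\le\ell\le f+1$, and let $P_1,\dots,P_\ell$ be distinct polynomials of degree less than $\rho fn$, where $\rho<1$ and $\rho fn$ is an integer. Then for every $W\in(\mathbb L^f)^n$,*
$$\sum_{i=1}^{\ell}\Pr_{j\in[n]}\big[P_i[j]=W_j\big]\le 1+(\ell-1)\frac{f\rho}{f-\ell+2}.$$

## 5 Locks from iterated secret sharing

**Definition 5.1.** A *lock* for $B$ entries of $w$ bits consists of a randomized map from $x\in(\{0,1\}^w)^B$ to an oracle $\pi$, and a public-coin *opening* protocol. In an opening, the parties share an index $u\in[B]$ and the prover claims a value $\xi$ for $x_u$. The verifier makes one query, at a location determined by $u$ and its coins. The honest prover, who knows the coins used to create $\pi$, is always accepted.

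Given an arbitrary oracle, $p(u,\xi)$ denotes the largest probability with which a prover can have the claim $\xi$ accepted at $u$.

**Theorem 5.2.** *Let $0<\gamma\le1/2$, let $B$ be a power of 4, and let $w,q,b,N,Y$ be positive integers with*
$$b\le(1-\gamma)N,\qquad Y\ge\max\{q,\log N,1/\gamma\},\qquad N\ge BwY^C.$$
*Put $\theta:=b/N+\gamma$ and $L:=\lceil9/\gamma\rceil$. There is a lock for $B$ entries of $w$ bits with the following properties.*

- **Binding.** *For every oracle and every $u$, fewer than $L$ values $\xi$ have $p(u,\xi)>\theta$, and at most one has $p(u,\xi)>(1+\theta)/2$.*
- **Hiding.** *For every $x$, a straightline simulator with oracle access to $x$ exactly reproduces the view of any $b$-query verifier that runs at most $q$ openings. It reads $x$ at the opened indices and at no more than $B/Y$ other indices. Its time is $(Q+1)\,\mathrm{poly}(Y)$, plus $\mathrm{poly}(w,Y)$ per entry read.*
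- **Efficiency.** *The oracle has at most $N$ symbols of $\mathrm{poly}(1/\gamma)$ bits, and is sampled in time $N\,\mathrm{poly}(Y)+B\,\mathrm{poly}(w,Y)$. An opening takes $O(\log N/\log(\gamma^{-1}\log N))$ rounds, $O(w)+\mathrm{poly}(Y)$ bits from the prover, and verifier time $\mathrm{poly}(w,Y)$.*

### 5.1 One step of sharing and bundling

**Construction 5.3.** The input is a string $x$ of $B_{\rm in}$ entries of $\sigma$ bits each, where $B_{\rm in}$ is a power of 4. The parameters are:

- a power of four $z$, with $s:=z^{36}$ and the permutations of $[B_{\rm in}]$ from Fact 4.4;
- integers $n=sR$ and $t\ge s$;
- a field $\mathbb L$ of size $2^\kappa$, and disjoint sets $\Omega_1,\dots,\Omega_n\subseteq\mathbb L$ of $f$ points each.

Let $D:=\lceil\sigma/\kappa\rceil$. A polynomial $P$ of degree less than $ft+D$ *encodes* $\xi\in\{0,1\}^\sigma$ if its top $D$ coefficients spell $\xi$, padded with zeros. Its $j$-th *share* $P[j]$ is its list of values on $\Omega_j$.

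1. For each $u\in[B_{\rm in}]$, independently sample a uniform polynomial $P_u$ that encodes $x_u$.
2. Write each $j\in[n]$ as a pair $(j',j'')\in[s]\times[R]$. Place $P_u[j]$ in slot $j'$ of the output entry with index $u\circ j:=(\Gamma_{j'}(u),j'')$.

The output has $B_{\rm in}R$ entries of $s$ slots each. Every slot receives exactly one share, because each $\Gamma_{j'}$ is a permutation.

An *observer* of this step may adaptively *read* output entries, and may *unmask* an index $u$ to obtain $P_u$. Call $u$ *heavy* if more than $t$ of its shares lie in entries that have been read.

**Lemma 5.4.**

1. *For every $x$, the answers to any observer can be sampled exactly, request by request, while reading $x_u$ only if $u$ is heavy or unmasked.*
2. *The number of heavy indices is at most the number of entries read.*
3. *If at most a $\mu$ fraction of the entries is read and $t/n\ge\mu+\Delta$ with $\Delta>0$, then at most a $\mu z^{-4}\Delta^{-2}$ fraction of the indices is heavy.*

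*Proof.* (1) Treat a read as $s$ requests for single shares, and answer repeated requests from memory. Answer the first $t$ distinct requests for shares of $P_u$ with uniform values. At the next such request, or when $u$ is unmasked, read $x_u$. Then sample $P_u$ uniformly among the encodings of $x_u$ that match the earlier answers, and use it from then on.

In the real experiment, conditioned on any history, the polynomials $P_u$ are independent, and each is uniform subject to its own past answers. The lowest $ft$ coefficients of $P_u$ are uniform, so any $t$ of its shares are uniform whatever $x_u$ is. Hence every simulated answer has the correct conditional distribution.

(2) An entry holds $s$ shares, and a heavy index accounts for more than $t\ge s$ of them.

(3) Let $\chi(v)$ be the fraction of $j''\in[R]$ for which the entry $(v,j'')$ was read. Since $0\le\chi\le1$, its mean and its variance are at most $\mu$. The fraction of the shares of $u$ that were read is $\mathbb E_{j'}\chi(\Gamma_{j'}(u))$. This function of $u$ has the same mean as $\chi$, and variance at most $\mu z^{-4}$ by Fact 4.4. Apply Chebyshev's inequality. ∎

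### 5.2 The chain of steps

Let $\delta:=1/L$, and let $z$ be the least power of 4 that is at least $L^3$; note that $z\ge4096$. Let $Z$ be the least number in the sequence $z^2,z^4,z^8,\dots$ that is at least $zY$. Then $Z\le(zY)^2=\mathrm{poly}(Y)$, so for large $C$ we have $N\ge16BwZ^{119}$.

The lock applies $k$ steps with independent coins, producing strings $x=x^0,x^1,\dots,x^k=\pi$. Let $B_i$ be the length of $x^i$.

**Ordinary steps.** Each step $i<k$ is specified by two powers of four, $z_i$ and $t_i$. It uses Construction 5.3 with expander parameter $z_i$ and with
$$t=t_i,\qquad n=z_it_i,\qquad \kappa=z_i,\qquad f=1.$$
It multiplies the length by $t_i/z_i^{35}$ and produces entries of $z_i^{37}$ bits. The parameters are as follows, where $y$ and $k'$ are fixed below.

| Steps | $z_i$ | $t_i$ |
|---|---|---|
| first | $Z$ | least power of 4 that is at least $\max\{Z^{74},w/Z\}$ |
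| second | $Z$ | $yZ^{74}$, for a power of four $1\le y<Z^{39}$ |
| next $k'\ge0$ | $Z$ | $Z^{74}$ |
| remaining | $Z^{1/2},Z^{1/4},\dots,z$ | $z_i^{74}$ |

The field has enough points. In the first step $n\le\max\{Z^{75},4w\}\le N\le2^Z$, and in the later steps $n\le z_i^{114}\le2^{z_i}$.

Also $D\le t_i$ in every ordinary step. In the first step this holds by the choice of $t_1$. In later steps $z_{i-1}\le z_i^2$, so $\sigma=z_{i-1}^{37}\le z_i^{74}$. It follows that
$$\text{distinct polynomials in step } i<k \text{ agree on less than a } 2/z_i \text{ fraction of their shares.}\tag{1}$$

If $y=1$ and $k'=0$, then $B_{k-1}$ is a power of 4 no larger than $B\cdot4wZ^{39}\cdot Z^{39}\cdot Z^{39}\le N/(4z^2)$. Varying $y$ and $k'$ yields every larger power of 4. We choose them so that
$$N/(4z^2)<B_{k-1}\le N/z^2 .$$
Every step, including the last one below, at least doubles the length. Thus $k\le\log N\le Y$, and
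$$\sum_{i<k}\frac1{z_i}\le\frac kZ+\frac2z\le\frac3z.\tag{2}$$

**The last step.** Its input entries have $\sigma=z^{37}$ bits. It uses expander parameter $z$ and
$$R:=\lfloor N/B_{k-1}\rfloor\in[z^2,4z^2),\qquad f:=L^2,\qquad t:=\lceil(b/N+2\delta)n\rceil .$$
Note that $n=sR\ge z^{38}$ and $t\ge\delta n\ge s$. The field $\mathbb L$ is the smallest binary field with more than $fn$ elements, and the shares are as in Fact 4.5. The oracle length $B_k$ lies between $(1-z^{-2})N$ and $N$. Hence
$$\frac b{B_k}\le\frac bN+\delta\qquad\text{and}\qquad\rho:=\frac{ft+D}{fn}\le\frac bN+2\delta+\frac{1+\sigma}n\le\frac bN+3\delta<1.\tag{3}$$

**Opening.** To open the index $u_0:=u$, the parties do the following for $i=1,\dots,k$.

1. The prover sends a polynomial $P^i$ for step $i$. The honest prover sends the one it sampled for index $u_{i-1}$.
2. The verifier checks that $P^i$ encodes some value. If $i=1$, this value must be the claim $\xi$. If $i>1$, its slot $j'_{i-1}$ must equal $P^{i-1}[j_{i-1}]$.
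3. The verifier sends a uniform share index $j_i=(j_i',j_i'')$, and both parties set $u_i:=u_{i-1}\circ j_i$.

Finally, the verifier reads $\pi(u_k)$ and checks that its slot $j_k'$ equals $P^k[j_k]$. The honest prover passes every check.

### 5.3 Binding

Fix any oracle $\tilde\pi$. Let $p_k(u,\xi)$ be 1 if $\tilde\pi(u)=\xi$ and 0 otherwise. For $i=k,\dots,1$ define
$$p_{i-1}(u,\xi):=\max_{P\text{ encodes }\xi}\ \mathbb E_j\ \max_{\xi':\ \text{slot }j'\text{ of }\xi'\text{ is }P[j]}\ p_i(u\circ j,\xi').$$
This recursion describes the optimal prover, so $p=p_0$. Fix $2\le\ell\le L$. Let $\Phi_i$ be the maximum of $p_i(u,\xi_1)+\dots+p_i(u,\xi_\ell)$ over all $u$ and all distinct $\xi_1,\dots,\xi_\ell$.

**The last step.** Let $W_j$ be slot $j'$ of $\tilde\pi(u\circ j)$. Then $p_{k-1}(u,\xi)$ is the best agreement between $W$ and a polynomial that encodes $\xi$. Distinct values have distinct encodings, and $f/(f-\ell+2)\le L/(L-1)\le1+2\delta$. Fact 4.5 therefore gives
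$$\Phi_{k-1}\le1+(\ell-1)(\rho+2\delta).$$

**An ordinary step $i$.** Take optimal polynomials for $\ell$ distinct values at the same index $u$. By (1), their $j$-th shares are pairwise distinct except with probability $\binom\ell2\cdot2/z_i$ over $j$.

When the shares are pairwise distinct, so are the $\ell$ values $\xi'$ in the recursion. All of them refer to the same index $u\circ j$, so together they contribute at most $\Phi_i$. Otherwise they contribute at most $\ell$. Hence
$$\Phi_{i-1}\le\Phi_i+(\ell-1)L^2/z_i .$$

**Conclusion.** By (2) and $z\ge L^3$, the ordinary steps add at most $3\delta(\ell-1)$ in total. Using (3) and $9\delta\le\gamma$, we obtain
$$\Phi_0\le1+(\ell-1)(b/N+8\delta)\le1+(\ell-1)(\theta-\delta).$$
For $\ell=L$ this is at most $L\theta$, and for $\ell=2$ it is at most $1+\theta$. These are the two binding claims.

### 5.4 Hiding

The simulator runs the sampler of Lemma 5.4 for each of the $k$ steps.

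- A query to $\pi$ is a read request to the sampler of step $k$.
- When the sampler of step $i>1$ needs an entry of $x^{i-1}$, it makes a read request to the sampler of step $i-1$. The sampler of step 1 reads $x$ itself.
- The message $P^i$ of an opening is obtained by unmasking $u_{i-1}$ in step $i$.

**Exactness.** In hybrid $i$, steps $1,\dots,i$ are carried out in full and the other steps are run by samplers. Hybrid $k$ is the real experiment and hybrid $0$ is the simulation. To compare hybrids $i$ and $i-1$, fix the coins of the steps before $i$. The verifier and the samplers after step $i$ then form an observer of step $i$. By Lemma 5.4(1), the two hybrids give the same view.

**Entries read.** We show by downward induction that, for $1\le i<k$, at most a $1/(2z_i)$ fraction of $x^i$ is read. An index of $x^i$ is read only if it is unmasked or heavy in step $i+1$. At most $q$ indices are unmasked, and $q/B_i\le Z^{-38}\le1/(4z_i)$. So it suffices to bound the heavy fraction by $1/(4z_i)$.

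- For $i=k-1$, apply Lemma 5.4(3) with $\mu=b/N+\delta$ and $\Delta=\delta$, as (3) allows. The heavy fraction is at most $L^2z^{-4}\le1/(4z)$.
- For $i<k-1$, apply it with $\mu=\Delta=1/(2z_{i+1})$, as the induction hypothesis allows. The heavy fraction is at most $2z_{i+1}^{-3}\le1/(4z_{i+1}^2)\le1/(4z_i)$.

The same calculation for step 1 shows that at most $2B/Z^3\le B/Y$ indices of $x$ are heavy. The indices unmasked in step 1 are exactly the opened ones.

**Time.** By Lemma 5.4(2), each sampler receives at most $Q+kq$ read requests. A request costs $\mathrm{poly}(Y)$ time, using a search tree for past answers. Sampling a polynomial and tabulating its shares happens at most once per entry that a sampler reads from its input. It costs $\mathrm{poly}(w,Y)$ in step 1 and $\mathrm{poly}(Y)$ in the other steps. This gives the stated bound.

### 5.5 Efficiency

An oracle symbol has $sf\kappa=\mathrm{poly}(z)=\mathrm{poly}(1/\gamma)$ bits. The first polynomial of an opening has at most $2t_1Z\le2Z^{75}+8w$ bits, and each of the others has $\mathrm{poly}(Y)$ bits. The fields can be constructed in time $\mathrm{poly}(Y)$ [Sho90], and $\omega$ can be found by exhaustive search. The time bounds follow.

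Each step multiplies the length by at least $z\ge1/\gamma$, so $k=O(\log N/\log(1/\gamma))$. We also have $k=O(\log\log Z+\log N/\log Z)$, which is $O(\log N/\log\log N)$ because $\log N\le Z\le N$. Together these give the round bound, and complete the proof of Theorem 5.2. ∎

## 6 Zero knowledge sumcheck from locks

Throughout this section, $0<\gamma\le1/2$, $q\ge1$, $b\le(1-\gamma)N$, and
$$Y:=\lceil48\,q\gamma^{-1}\log N\rceil .$$

**Theorem 6.1** (Optimal strong PZK sumcheck). *Let $I\subseteq\mathbb F$ be nonempty, and suppose that $N\ge md\log|\mathbb F|\cdot Y^C$. Let $\mathbb K$ be the smallest extension of $\mathbb F$ (possibly $\mathbb F$ itself) with at least $2^{11}q/\gamma^2$ elements. There is a public-coin $b$-strong perfect zero knowledge IPCP for sumcheck with soundness error*
$$\frac{md}{|I|}+\Big(\frac bN+\gamma\Big)^q$$
*and the following parameters, where $\tau:=\mathrm{poly}(m,d,|H|,\log|\mathbb F|,Y)$.*

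- **Oracle round:** *at most $N$ symbols of $\mathrm{poly}(1/\gamma)$ bits, distributed independently of $F$ and $a$.*
- **Interactive proof:** *$m+O(\log N/\log(\gamma^{-1}\log N))$ rounds, in which the prover sends $O(qmd)+\mathrm{poly}(Y)$ elements of $\mathbb K$.*
- **Queries:** *$q$ non-adaptive queries.*
- **Time:** *the verifier takes time $\tau$, and the prover takes the time of the classical prover plus $N\,\mathrm{poly}(Y)+\tau$.*
- **Simulator:** *it takes time $Q\,\mathrm{poly}(Y)+\tau$, and its query to $F$ lies in $I^m$.*

The proof has two steps. We first turn the lock into a commitment to a random vector, and then use that vector as a pad.

### 6.1 Step 1: committing to a random pad

**Lemma 6.2.** *Let $\mathbb K$ be a finite field with $|\mathbb K|\ge2^{11}q/\gamma^2$, and let $M,e\ge1$ satisfy $N\ge(M+e)\log|\mathbb K|\cdot Y^C$. There is a public-coin protocol with two phases. In the* commit phase *the prover obtains a uniform $r\in\mathbb K^M$ and sends an oracle. In the* reveal phase*, which is run once, both parties are given a map $\varphi:\mathbb K^M\to\mathbb K^e$ of degree at most 2, and the prover claims a value for $\varphi(r)$. The honest prover is always accepted, and the following hold.*

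- **Binding.** *There are $\varepsilon_1,\varepsilon_2$ with $\varepsilon_1+\varepsilon_2\le(b/N+\gamma)^q$ such that, for every prover, except with probability $\varepsilon_1$ the commit phase determines a vector $r^*\in\mathbb K^M$ with this property: for every $\varphi$, a claim other than $\varphi(r^*)$ is accepted with probability at most $\varepsilon_2$.*
- **Hiding.** *Consider any $b$-query verifier that is given $r$ and chooses $\varphi$. Its view is unchanged if $r$ is sampled independently and the prover is replaced by a straightline simulator that receives only $\varphi$ and $\varphi(r)$, at the start of the reveal phase.*
- **Efficiency.** *The oracle, queries, and rounds are those of $q$ parallel openings of one lock. The prover sends $O(q(M+e))+\mathrm{poly}(Y)$ elements of $\mathbb K$. With $\tau':=\mathrm{poly}(M,e,\log|\mathbb K|,Y)$, the verifier, prover, and simulator take time $\tau'$, $N\,\mathrm{poly}(Y)+\tau'$, and $Q\,\mathrm{poly}(Y)+\tau'$ respectively.*

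*Proof.* Let $B$ be the least power of 4 that is at least $12q/\gamma$, and let $h:=3q+3$. We use the lock of Theorem 5.2 with $\gamma/3$ in place of $\gamma$, and with entries that are vectors in $\mathbb K^{M+e+h}$ written in binary. The verifier rejects entries that are not valid vectors.

For this lock, $\theta=b/N+\gamma/3$ and $L\le28/\gamma$. Also $B<48q/\gamma\le Y$, and so $BL\le|\mathbb K|$. Fix distinct nonzero points $\alpha_1,\dots,\alpha_B\in\mathbb K$.

**Commit phase.**

1. The prover samples uniform curves $S\in\mathbb K[X]^M$, $A\in\mathbb K[X]^e$, and $G\in\mathbb K[X]^h$, of degrees at most $q$, $2q-1$, and $2q$ respectively. It sets $r:=S(0)$, and locks the entries $x_u:=(S(\alpha_u),A(\alpha_u),G(\alpha_u))$ for $u\in[B]$.
2. The verifier sends a uniform matrix $U\in\mathbb K^{h\times(M+e)}$. For a vector $\xi=(\xi_S,\xi_A,\xi_G)$, write $\Psi(\xi):=U\cdot(\xi_S,\xi_A)+\xi_G$.
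3. The prover sends the curve $V:=\Psi(S,A,G)$, of degree at most $2q$.

**Reveal phase.**

4. The prover sends the curve $E(X):=\varphi(S(X))+X\cdot A(X)$, of degree at most $2q$. Its claim is $E(0)$.
5. The verifier sends $q$ independent uniform indices in $[B]$, and the parties open them in parallel. For each such index $u$, with claimed value $\xi$, the verifier checks that
$$\Psi(\xi)=V(\alpha_u)\qquad\text{and}\qquad\varphi(\xi_S)+\alpha_u\xi_A=E(\alpha_u).\tag{4}$$

Completeness and efficiency follow from the description and Theorem 5.2.

**Binding.** Fix the oracle. Call a pair $(u,\xi)$ *listed* if $p(u,\xi)>\theta$. There are at most $BL$ listed pairs. We define two kinds of *conflict*, each with a nonzero vector $\zeta$.

- Two listed pairs with the same index. Here $\zeta$ is the difference of their values.
- A set of $2q+2$ listed pairs $(u_i,\xi_i)$ with distinct indices, such that the points $(\alpha_{u_i},\xi_i)$ lie on no curve of degree at most $2q$. Here $\zeta:=\sum_i\xi_i/\prod_{j\ne i}(\alpha_{u_i}-\alpha_{u_j})$ is the coefficient of $X^{2q+1}$ in the interpolating curve.

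There are at most $2(BL)^{2q+2}\le2|\mathbb K|^{2q+2}$ conflicts, all fixed before $U$ is drawn. For each of them $\Pr_U[\Psi(\zeta)=0]\le|\mathbb K|^{-h}$. Indeed, $\Psi(\zeta)$ is uniform if $(\zeta_S,\zeta_A)\ne0$, and otherwise it equals $\zeta_G\ne0$. So no conflict has $\Psi(\zeta)=0$, except with probability
$$2|\mathbb K|^{-q-1}\le(\gamma/3)^q=:\varepsilon_1 .$$

Assume this, and let the prover send any curve $V$ of degree at most $2q$. Call a listed pair *consistent* if $\Psi(\xi)=V(\alpha_u)$. A conflict made up of consistent pairs would have $\Psi(\zeta)=0$, by linearity. Hence each index has at most one consistent pair, and any $2q+2$ consistent pairs lie on a curve of degree at most $2q$. Such a curve is determined by $2q+1$ points, so all consistent pairs lie on a single curve $(S^*,A^*,G^*)$ of degree at most $2q$. Fix such a curve and set $r^*:=S^*(0)$.

Now suppose that $E(0)\ne\varphi(r^*)$. The curve $E^*:=\varphi(S^*)+X\cdot A^*$ has degree at most $4q$ and differs from $E$ at 0. So $E(\alpha_u)=E^*(\alpha_u)$ for at most $4q$ indices $u$.

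At any other index, no listed value satisfies (4). The first equation would place the value on $(S^*,A^*,G^*)$, and the second would then give $E(\alpha_u)=E^*(\alpha_u)$. At such an index the opening therefore succeeds with probability at most $\theta$.

Each of the $q$ repetitions thus passes with probability at most $\theta+4q/B\le b/N+2\gamma/3$. By Fact 4.1 we may take $\varepsilon_2:=(b/N+2\gamma/3)^q$, and then $\varepsilon_1+\varepsilon_2\le(b/N+\gamma)^q$.

**Hiding.** The simulator runs the simulator of the lock and supplies everything else as follows.

> 1. Send a uniform curve $V$ of degree at most $2q$.
> 2. Send a uniform curve $E$ of degree at most $2q$ subject to $E(0)=\varphi(r)$.
> 3. For each distinct opened index $u$, draw a uniform $\xi_S$, solve (4) for $\xi_A$ and $\xi_G$, and use the resulting $\xi$ as $x_u$.

To see that this is exact, first replace the real lock by its simulator. Since $B<Y$, that simulator reads only the opened entries, and only after Step 5 has selected them. Fix its coins and those of the verifier, and write $S=r+X\cdot S_1$, where $S_1$ is a uniform curve of degree less than $q$.

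Because $G$ is uniform, $V$ is uniform and independent of $(r,S_1,A)$. Given $(r,S_1,V)$, the map $\varphi$ is fixed and $A$ is still uniform. So $E$ is uniform subject to $E(0)=\varphi(r)$, whatever $S_1$ is.

Consequently $S_1$ is still uniform given $(r,V,E)$, and these determine the opened indices. The values of $S$ at up to $q$ distinct nonzero points are then independent and uniform. The rest of each real entry is determined by (4), exactly as in the simulation. ∎

### 6.2 Step 2: padding the sumcheck protocol

*Proof of Theorem 6.1.* Apply Lemma 6.2 with $M:=m(d+1)$ and $e:=m+1$. Since $\log|\mathbb K|=O(\log|\mathbb F|+\log Y)$, its hypothesis on $N$ holds. View $r$ as a tuple $(r_1,\dots,r_m)$ of polynomials over $\mathbb K$ of degree at most $d$.

1. The parties run the commit phase.
2. For $i=1,\dots,m$, the prover sends $y_i:=g_i+r_i$, where $g_i$ is the classical message. The verifier replies with a uniform $c_i\in I$. The prover aborts if $c_i\notin I$.
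3. The parties run the reveal phase for the affine map
$$\varphi(r'):=\mathrm{chk}_{\vec c}(y_1-r_1',\dots,y_m-r_m').$$
4. If the reveal phase accepts a value $(0,\dots,0,v)$ with $v\in\mathbb F$, the verifier outputs "$F(\vec c)=v$". Otherwise it rejects.

Completeness and efficiency follow from Fact 4.3 and Lemma 6.2.

**Soundness.** Suppose that $F$ does not sum to $a$. Except with probability $\varepsilon_1$, a vector $r^*$ is determined before Step 2. Each polynomial $y_i-r_i^*$ is then chosen before $c_i$. By Fact 4.3, $\varphi(r^*)=(0,\dots,0,F(\vec c))$ with probability at most $md/|I|$. In every other case, the verifier outputs a true claim only if it accepts a value different from $\varphi(r^*)$. The total error is at most $\varepsilon_1+md/|I|+\varepsilon_2$.

**Zero knowledge.** The simulator runs the simulator of Lemma 6.2 and sends uniform polynomials $y_1,\dots,y_m$. It then queries $F(\vec c)$ and supplies $(0,\dots,0,F(\vec c))$ as the value of $\varphi(r)$.

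Regard the malicious verifier, together with the prover's part of Step 2, as one verifier that knows $r$. By Lemma 6.2 we may simulate the commitment and sample $r$ independently. After this change, $\varphi(r)$ always equals $(0,\dots,0,F(\vec c))$, and $r_i$ is used only to form $y_i$. So each $y_i$ is uniform given the past, and the experiment coincides with the simulation. ∎

## 7 A matching lower bound

**Theorem 7.1.** *Let $m\ge2$, $d\ge|H|\ge2$, and $q\le b\le N$. Consider a $b$-strong perfect zero knowledge IPCP for the sumcheck instance $(\mathbb F,m,d,H,a)$ whose oracle has $N$ symbols and whose honest verifier makes at most $q$ queries. Its soundness error is at least*
$$\varepsilon_0:=\prod_{i=0}^{q-1}\frac{b-i}{N-i}\ \ge\ \Big(\frac{b-q+1}N\Big)^q .$$
*This holds for any alphabet and any amount of communication. It holds even if the honest verifier is adaptive and uses private coins, and even if the straightline simulator has unbounded time and makes $m-1$ queries to $F$.*

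*Proof.* Define a malicious verifier as follows. It first picks a uniform set $J\subseteq[N]$ of size $b$ and reads the oracle on $J$. It then runs the honest verifier, answering its queries from memory, and gives up if one of them falls outside $J$. Say that it *succeeds* if it does not give up and the honest verifier outputs a true claim.

Suppose that $F$ sums to $a$. An honest execution is independent of $J$, and its queries all lie in $J$ with probability at least $\varepsilon_0$. So the malicious verifier succeeds with probability at least $\varepsilon_0$ against the honest prover, and hence also against the simulator.

Success against the simulator depends on $F$ only through at most $m$ adaptively chosen values: the simulator's queries, and the point in the claim. We show that such values carry no information about the sum.

Given $m$ points, let $\beta_i$ be the $i$-th coordinate of the $i$-th point, and choose $h_i\in H\setminus\{\beta_i\}$. The polynomial
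$$F_0:=\prod_{i=1}^m\Big((X_i-\beta_i)\prod_{h\in H\setminus\{h_i\}}(X_i-h)\Big)$$
has individual degree $|H|\le d$ and vanishes at all $m$ points. It is nonzero at exactly one point of $H^m$, so its sum is nonzero. Adding a suitable multiple of $F_0$ is a bijection from summands with sum $a$ to summands with sum $a+1$, and it preserves the $m$ values.

Thus every sequence of queries and answers has the same probability for a uniform summand with sum $a$ as for one with sum $a+1$. It follows that for some $F$ with sum $a+1$, the malicious verifier succeeds against the simulator with probability at least $\varepsilon_0$.

We now build a cheating prover for this $F$. It samples $J$ and asks the simulator for the oracle on $J$. It sends an oracle with these answers on $J$ and arbitrary symbols elsewhere. It then relays messages between the simulator and the honest verifier. This execution agrees with the simulated one until the honest verifier queries outside $J$. So the honest verifier outputs a true claim with probability at least $\varepsilon_0$. ∎

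## 8 Zero knowledge for low-depth circuits and polynomial space

Lemma 6.2 handles quadratic maps, so it applies to any public-coin proof. We keep the parameters $\gamma,q,b,N,Y$ of Section 6.

**Theorem 8.1.** *Consider a public-coin interactive proof with perfect completeness and soundness error $\varepsilon$. Suppose that, from the input and the coins, one can compute in time $T_0$ a NAND circuit with $M$ wires that takes the prover's messages and outputs the verifier's decision. Suppose also that $N\ge MY^C$.*

*Then the language has an IPCP that is perfect zero knowledge against $b$ queries, with at most $N$ oracle symbols of $\mathrm{poly}(1/\gamma)$ bits, $q$ queries, and soundness error $\varepsilon+(b/N+\gamma)^q$. The verifier takes time $T_0+\mathrm{poly}(M,Y)$. The simulator takes an additional $Q\,\mathrm{poly}(Y)$ time, and the prover takes an additional $N\,\mathrm{poly}(Y)$ time plus that of the original prover.*

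*Proof.* Let $\mathbb K$ be the smallest binary field allowed by Lemma 6.2, and commit to $r\in\mathbb K^M$. The parties run the original proof, except that the prover sends $y_i:=\nu_i+r_i$ in place of each bit $\nu_i$. After the last coin, the prover sends the values of the remaining wires in the same padded form.

The parties then reveal $\varphi(r)$, and the verifier accepts only the value zero. Writing $\nu':=y-r'$, the coordinates of $\varphi(r')$ are:

- $\nu_i'(\nu_i'-1)$ for each input wire $i$;
- $\nu_i'-1+\nu_j'\nu_l'$ for each gate with inputs $j,l$ and output $i$;
- $\nu_{\rm out}'-1$ for the output wire.

For soundness, once $r^*$ is determined, the values $y_i-r_i^*$ define a prover for the original proof, with non-bits replaced by 0. If $\varphi(r^*)=0$, this prover is accepted. On a false statement that happens with probability at most $\varepsilon$, and binding covers the remaining case.

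On a true statement, perfect completeness gives $\varphi(r)=0$ for every choice of the coins. So the simulator sends uniform values $y_i$ and reveals zero. It is exact by the argument of Section 6.2. ∎

By [GKR15], every language in log-space uniform $\mathbf{NC}$ has a public-coin proof with perfect completeness, soundness error $1/4$, and a polynomial-time prover. Its verifier uses the input only through values of its low-degree extension, at points determined by the coins. These values take time $n\cdot\mathrm{polylog}(n)$ to compute, and the rest of the verifier takes time $\mathrm{polylog}(n)$. So Theorem 8.1 applies with $M=\mathrm{polylog}(n)$ and $T_0=n\cdot\mathrm{polylog}(n)$.

**Corollary 8.2.** *Fix $0<\eta\le1$ and an efficiently computable bound $b\le2^{\mathrm{polylog}(n)}$. Every language in log-space uniform $\mathbf{NC}$ has an IPCP that is perfect zero knowledge against $b$ queries, with the following parameters.*

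| Parameter | Value |
|---|---|
| soundness error | $1/2$ |
| oracle length | $(1+\eta)b+\mathrm{polylog}(n)$ constant-size symbols |
| queries | $O(1/\eta)$ |
| communication | $\mathrm{polylog}(n)$ |
| prover time | $\mathrm{poly}(n)+b\cdot\mathrm{polylog}(n)$ |
| verifier time | $n\cdot\mathrm{polylog}(n)$ |
| simulator time | $(n+Q)\cdot\mathrm{polylog}(n)$ |

*Proof.* Take $\gamma:=\eta/4$, so that $b/N+\gamma\le1-\eta/4$, and take $q:=\lceil6/\eta\rceil$. Then $(b/N+\gamma)^q\le e^{-3/2}<1/4$. ∎

Applied to Shamir's protocol [Sha92], Theorem 8.1 gives the analogous statement for $\mathbf{PSPACE}$ and any $b\le2^{\mathrm{poly}(n)}$. The oracle has $(1+\eta)b+\mathrm{poly}(n)$ symbols, and the simulator takes time $\mathrm{poly}(n)+Q\cdot\mathrm{polylog}(n+b)$.

## 9 Zero knowledge for non-deterministic time

We use the following result of Park and Fan [PF26, Theorem 1.1], on which no other section depends. For time-constructible polynomials $T\ge n$ and $b_0$, every relation in $\mathbf{NTIME}(T)$ has a binary PCP of length $(T+b_0)\,\mathrm{polylog}(T+b_0)$. The PCP has perfect completeness and soundness error $1/2$, and its verifier tosses $O(\log(T+b_0))$ coins and makes an absolute constant number of non-adaptive queries. A straightline simulator, running in expected polynomial time, exactly reproduces the view of every $b_0$-query verifier.

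**Theorem 9.1.** *Let $T\ge n$ be a time-constructible polynomial, fix $0<\eta\le1$, and let $b\le2^{\mathrm{poly}(n)}$ be efficiently computable. Every relation in $\mathbf{NTIME}(T)$ has a public-coin IPCP with soundness error $2/3$, an oracle of $(1+\eta)b+T\cdot\mathrm{polylog}(T+b)$ constant-size symbols, $O(1)$ queries, and $\mathrm{polylog}(T+b)$ communication. It is perfect zero knowledge against $b$ queries, with a simulator that takes expected time $\mathrm{poly}(n)+Q\cdot\mathrm{polylog}(T+b)$.*

*Proof.* Let $\ell:=\lceil16/\eta\rceil$, and let $q$ be $\ell$ times the number of PCP queries. Take the PCP with $b_0:=T+q$, and pad its length to a power of four $B=T\cdot\mathrm{polylog}(T)$. Lock it using Theorem 5.2 with
$$w:=1,\qquad\gamma:=\eta/4,\qquad N:=\lceil(1+\eta)b+BY^C\rceil .$$
Here $Y=\mathrm{polylog}(T+b)$ is chosen to be at least $\max\{B/T,\,q,\,\log N,\,1/\gamma\}$. Then $\theta\le1-\eta/4$.

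The verifier sends the coins of the PCP verifier. The prover states the queried bits and opens each of them $\ell$ times in parallel. The verifier accepts if all openings succeed and the PCP verifier accepts the stated bits.

**Soundness.** By binding, any oracle determines a bit at each index such that the opposite bit is accepted with probability at most $(1+\theta)/2\le1-\eta/8$. On a false statement, the PCP verifier rejects this string of bits with probability at least $1/2$. In that case the prover must open some wrong bit $\ell$ times. By Fact 4.1 this succeeds with probability at most $(1-\eta/8)^\ell\le e^{-2}<1/6$.

**Zero knowledge.** The malicious verifier and the simulator of the lock together read at most $q+B/Y\le b_0$ bits of the PCP. They therefore form a $b_0$-query verifier for it, and the simulator of [PF26] answers these reads exactly. ∎
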